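\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Hyp}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}

\title{Covert and Non-Covert Users on a Multi-Access Channel:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the message-rate and secret-key bounds that Bounhar, Sarkiss, and Wigger obtained for a multi-access channel with two covert users and one non-covert user. In the direct part, a single moment inequality compares the code directly with silence, and so yields the warden's divergence and the required key sizes together. The converse rests on a single decomposition of that divergence. We prove achievability of their entire region, and their converse on the message rates for all encoders. Their converse on the key rates is false when the encoders may use arbitrary local randomness, as we show by an example. We prove it with a correction term, which vanishes for deterministic encoders.
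\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{overt} communication aims to hide from a warden that a transmission is taking place. On most channels this forces the transmitter to be idle nearly always, and $n$ channel uses then carry on the order of $\sqrt n$ bits.

This square-root law was found for Gaussian channels in \cite{bash} and studied for binary symmetric channels in \cite{che}. Its exact constant for discrete memoryless channels was obtained in \cite{wang,bloch}, and \cite{bloch} also found the key length needed at the largest rate. The corresponding results for multi-access channels (MACs) and interference channels are in \cite{arumugam} and \cite{cho}, both for deterministic encoders.

Bounhar, Sarkiss, and Wigger \cite{bsw}, building on \cite{bsw23,bsw24}, added a non-covert user whose message the warden knows, and gave the covert users local randomness. Their main result consists of a coding theorem \cite[Theorem~1]{bsw} and a description of all achievable message and key rates \cite[Theorem~2]{bsw}. They study the key tradeoff further in \cite{bsw25}.

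The covertness proofs in \cite{bloch,arumugam,cho,bsw} have three stages. The code is shown to imitate a sparse memoryless process, using typical sets and Bernstein's inequality. That process is compared with silence. The two comparisons are then joined by a further estimate, since divergence has no triangle inequality. We replace all three stages by one inequality.

Our contributions are as follows.
\begin{itemize}
\item We prove the coding theorem (Theorem~\ref{th:code}) by bounding a moment of the warden's likelihood ratio by four terms, one for each set of covert users. The empty set gives the divergence and the other sets give the key sizes. Decoding needs only Markov's and Chebyshev's inequalities, and one scheme replaces the two in \cite{bsw}.
\item We prove achievability of the region of \cite{bsw}, and a converse for all encoders (Theorem~\ref{th:region}). The converse treats each key separately and needs no upper bound on the divergence.
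\item We show that the ``only if'' statement of \cite[Theorem~2]{bsw} is false for the key rates (Proposition~\ref{prop:counter}). For this reason our key bound contains an extra term, the information that the warden gains about the local randomness. We also tighten some standing hypotheses of \cite{bsw}, and show in Appendix~\ref{app:hyp} why this is necessary.
\end{itemize}

The tools have precedents. The moment method for resolvability goes back to Hayashi \cite{hayashi}. Its R\'enyi form with an arbitrary target law appears in \cite{yu}, and a two-user form in \cite{hayashichen}. Bounds of this kind have also been used for covert classical-quantum channels \cite{sheikh}. The step we add is to take silence itself as the target and let the order tend to one, which preserves the exact constant. The decoder is that of \cite{bloch,bsw}, and the observation that covert interference is negligible is in \cite{cho}. The single-letter bounds of the converse follow \cite{wang,bloch}, and its use of nearly independent outputs follows \cite{cuff,hou}. The counterexample uses the prefix channel of Csisz\'ar and K\"orner \cite{ck}.

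\emph{Notation:} Logarithms are natural. We write $\Ent$, $\I$, and $\D$ for entropy, mutual information, and relative entropy, and $h$ for binary entropy. For a nonnegative pair $a$, let $|a|=a_1+a_2$. Let $e_1=(1,0)$ and $e_2=(0,1)$. The index $\ell$ always ranges over $\{1,2\}$.

\emph{Paper Outline:} Section~\ref{sec:setup} recalls the model. Section~\ref{sec:results} contains the scheme, the theorems, and the counterexample, and Section~\ref{sec:conclusion} concludes. The theorems are proved in Appendices~\ref{app:code}--\ref{app:conv}.

\section{The Three-User MAC with a Warden: Setup}\label{sec:setup}

The model is that of \cite{bsw}. A discrete memoryless channel has inputs $X_1,X_2\in\{0,1\}$ and $X_3\in\mathcal X_3$. The receiver observes $Y$ and the warden observes $Z$. All alphabets are finite.

The messages $W_1,W_2,W_3$ take $\M_1,\M_2,\M_3$ values. Covert User $\ell$ shares with the receiver a key $S_\ell$ taking $\K_\ell$ values, and has private randomness $C_\ell$ on a finite set of any size. These seven variables are uniform and independent.

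User 3 always sends a function $X_3^n$ of $W_3$. Under $\Hyp=0$, Users 1 and 2 send zeros and the receiver estimates $W_3$ from $Y^n$. Under $\Hyp=1$, User $\ell$ sends a function $X_\ell^n$ of $(W_\ell,S_\ell,C_\ell)$ and the receiver estimates all three messages from $(Y^n,S_1,S_2)$. The error probabilities are $P_{e,0}$ and $P_{e,1}$.

Let $\widehat Q_{w_3}$ and $Q^\circ_{w_3}$ be the laws of $Z^n$ given $W_3=w_3$ under $\Hyp=1$ and $\Hyp=0$, respectively. Put
\begin{equation}
\delta_{n,w_3}\triangleq\D(\widehat Q_{w_3}\|Q^\circ_{w_3}),\qquad \delta_n\triangleq\frac1{\M_3}\sum_{w_3}\delta_{n,w_3}.
\end{equation}

\begin{definition}
A sequence of codes achieves $(r_1,r_2,R_3,k_1,k_2)$ if $P_{e,0}$, $P_{e,1}$, and $\max_{w_3}\delta_{n,w_3}$ tend to zero, $\delta_n>0$, and
\begin{equation}
r_\ell=\liminf_{n\to\infty}\frac{\log\M_\ell}{\sqrt{n\delta_n}},\qquad
R_3=\liminf_{n\to\infty}\frac{\log\M_3}{n},\qquad
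k_\ell=\limsup_{n\to\infty}\frac{\log\K_\ell}{\sqrt{n\delta_n}}.
\end{equation}
\end{definition}

The \emph{leakage rates} of such a sequence, computed under $\Hyp=1$, are
\begin{equation}
\lambda_\ell\triangleq\limsup_{n\to\infty}\frac{\I(C_\ell;Z^n\mid W_3)}{\sqrt{n\delta_n}}.
\end{equation}

\section{The Three-User MAC with a Warden: Results}\label{sec:results}

For $a\in[0,1]^2$ and $x\in\mathcal X_3$, let $P_a^x$ and $Q_a^x$ be the laws of $Y$ and $Z$ when $X_3=x$ and $X_1,X_2$ are independent with means $a_1,a_2$. We assume, for every $x$:
\begin{itemize}
\item[(A1)] $P^x_{e_1}\ll P^x_0$ and $P^x_{e_2}\ll P^x_0$.
\item[(A2)] $Q^x_a\ll Q^x_0$ for all $a$.
\item[(A3)] $Q^x_a\ne Q^x_0$ for all $a\neq0$, and $Q_0^x$ is not a convex combination of $Q^x_{e_1}$ and $Q^x_{e_2}$.
\end{itemize}
Conditions (A2) and (A3) are those of \cite{arumugam}. Besides (A1), the list in \cite{bsw} contains only $Q^x_{e_\ell}\ll Q^x_0$ and $Q^x_{e_\ell}\neq Q^x_0$, but the proofs there use (A2) and (A3) in full.

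\subsection{Definitions}

Sums over $z$ are taken over the support of $Q_0^x$. For $\rho\in[0,\infty)^2$ and $\theta\in[0,1]$, define
\begin{gather}
\D_Y^{(\ell)}(x)\triangleq\D(P^x_{e_\ell}\|P^x_0),\qquad \D_Z^{(\ell)}(x)\triangleq\D(Q^x_{e_\ell}\|Q^x_0),\\
v_x(\rho)\triangleq\sum_z\frac{\big(\sum_\ell\rho_\ell(Q^x_{e_\ell}(z)-Q^x_0(z))\big)^2}{Q^x_0(z)},\qquad
f^x_\theta(a)\triangleq\sum_z Q^x_a(z)^{1+\theta}Q^x_0(z)^{-\theta}.
\end{gather}
In the notation of \cite{bsw}, $v_x(\rho)=(\rho_1+\rho_2)^2\chi^2(\rho_1,\rho_2,x)$. By (A3) and homogeneity, there is a $c>0$ with
\begin{equation}\label{eq:coercive}
v_x(\rho)\ge c|\rho|^2\qquad\text{for all $x$ and $\rho$}.
\end{equation}

We have $Q_a^x=Q_0^x+\sum_\ell a_\ell(Q^x_{e_\ell}-Q_0^x)+O(a_1a_2)$. Under $Q_0^x$, the variable $u=Q_a^x/Q_0^x-1$ is therefore $O(|a|)$, with mean zero and second moment $v_x(a)+O(|a|^3)$. Expanding $(1+u)^{1+\theta}$ and $(1+u)\log(1+u)$ gives, as $a\to0$,
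\begin{equation}\label{eq:taylor}
f_\theta^x(a)=1+\frac{\theta(1+\theta)}2v_x(a)+O(|a|^3),\qquad
\D(Q_a^x\|Q_0^x)=\frac12v_x(a)+O(|a|^3).
\end{equation}

A \emph{parameter set} consists of a finite set $\mathcal T$ of phases, a pmf $P_{TX_3}$, pairs $\rho_t=(\rho_{1,t},\rho_{2,t})\in[0,\infty)^2$ for $t\in\mathcal T$, and $\beta_1,\beta_2\in[0,1]$. It determines
\begin{align}
A_\ell&\triangleq\beta_\ell\,\E\big[\rho_{\ell,T}\D_Y^{(\ell)}(X_3)\big],&
I_3&\triangleq\I(X_3;Y\mid X_1=0,X_2=0,T),\\
B_\ell&\triangleq\beta_\ell\,\E\big[\rho_{\ell,T}\D_Z^{(\ell)}(X_3)\big],&
V&\triangleq\E[v_{X_3}(\rho_T)].
\end{align}
The region $\mathcal R$ of \cite[Theorem~2]{bsw} is the set of nonnegative tuples such that
\begin{equation}\label{eq:region}
r_\ell\le\sqrt{2/V}\,A_\ell,\qquad R_3\le I_3,\qquad k_\ell\ge\sqrt{2/V}\,(B_\ell-A_\ell)
\end{equation}
for some parameter set with $|\mathcal T|=6$ and $V>0$.

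Finally, let $\omega_n>0$ satisfy
\begin{equation}\label{eq:omega}
\omega_n\to0,\qquad \omega_n\sqrt n/\log n\to\infty,
\end{equation}
and abbreviate $\alpha\triangleq\omega_n/\sqrt n$ and $m\triangleq n\alpha=\omega_n\sqrt n$. Note that $n\alpha^2=\omega_n^2\to0$.

\subsection{The Coding Scheme}\label{sec:scheme}

Fix a parameter set and $\xi\in(0,1)$.

\noindent\underline{\textit{Codebooks:}} Draw a public sequence $T^n$ i.i.d.\ from $P_T$. Given $T^n$, draw all codeword entries independently.
\begin{itemize}
\item User 3 has $\M_3'\triangleq\lceil e^{(1-\xi/2)nI_3}\rceil$ codewords, with $i$-th entries drawn from $P_{X_3|T}(\cdot|T_i)$. Some will be discarded later.
\item User $\ell$ has $N_\ell\triangleq\M_\ell\K_\ell$ binary codewords $U_\ell^n(w,s)$, whose $i$-th entries have mean $\alpha\beta_\ell\rho_{\ell,T_i}$.
\end{itemize}

\noindent\underline{\textit{Encoding:}} User 3 sends codeword number $W_3$. Under $\Hyp=1$, User $\ell$ selects $U_\ell^n(W_\ell,S_\ell)$. Before sending it, the user privately and independently changes each 0 to a 1, with probability
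\[
\frac{\alpha(1-\beta_\ell)\rho_{\ell,T_i}}{1-\alpha\beta_\ell\rho_{\ell,T_i}}
\]
in slot $i$. Thus $X_{\ell,i}$ has mean $\alpha\rho_{\ell,T_i}$ given $T^n$.

\noindent\underline{\textit{Decoding:}} Under both hypotheses, the receiver decodes $W_3$ by maximum likelihood for the channel $x\mapsto P_0^x$. Let $x^n$ be the decoded codeword. Under $\Hyp=1$, if $\M_\ell\ge2$, it then looks for a unique $w$ whose score satisfies
\begin{equation}\label{eq:score}
\Lambda_\ell(w)\triangleq\prod_{i\,:\,U_{\ell,i}(w,S_\ell)=1}\frac{P^{x_i}_{e_\ell}(Y_i)}{P^{x_i}_0(Y_i)}\ \ge\ e^{(1-\xi/2)mA_\ell}.
\end{equation}
A ratio with zero denominator is read as zero.

\subsection{Main Results}

\begin{theorem}\label{th:code}
Fix a parameter set with $V>0$, numbers $\xi,\epsilon\in(0,1)$, and $\omega_n$ as in \eqref{eq:omega}. For all large $n$ and all positive integers satisfying
\begin{equation}\label{eq:sizes}
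\log\M_\ell\le(1-\xi)mA_\ell,\qquad \log\M_3\le(1-\xi)nI_3,\qquad \log(\M_\ell\K_\ell)\ge(1+\xi)mB_\ell,
\end{equation}
there is a code with $P_{e,0},P_{e,1}\le\epsilon$ and
\begin{equation}\label{eq:cov}
\max_{w_3}\delta_{n,w_3}\le(1+\xi)\frac{\omega_n^2}{2}V.
\end{equation}
If $d_n\to0$ is at least the right-hand side of \eqref{eq:cov}, one may instead have $\delta_n$ as close to $d_n$ as desired, with $\max_{w_3}\delta_{n,w_3}\le2d_n$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:code}.
\end{IEEEproof}

\begin{remark}
To obtain \cite[Theorem~1]{bsw}, with its parameters $\phi_1,\phi_2$ and $\xi_1,\dots,\xi_6$, let $\phi=\max(\phi_1,\phi_2)$. Apply Theorem~\ref{th:code} to the pairs $\sqrt\phi\,\rho_t$, with $\beta_\ell=\phi_\ell/\sqrt\phi$, $\xi=\min_j\xi_j$, and $d_n=(1+\xi_6)\omega_n^2V/2$. The equalities stated there then hold up to rounding. If $V=0$, the covert users simply stay silent. The condition on $\omega_n$ in \cite{bsw} is weaker than \eqref{eq:omega}, but is not sufficient (Appendix~\ref{app:hyp}).
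\end{remark}

\begin{theorem}\label{th:region}
(a) Every tuple in $\mathcal R$ is achievable.

(b) If a sequence of codes achieves $(r_1,r_2,R_3,k_1,k_2)$, then \eqref{eq:region} holds, with $k_\ell+\lambda_\ell$ in place of $k_\ell$, for some parameter set with $|\mathcal T|=6$ and $V>0$. In particular, the tuple lies in $\mathcal R$ if $\lambda_1=\lambda_2=0$, as is the case for deterministic encoders.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ach} for (a) and Appendix~\ref{app:conv} for (b).
\end{IEEEproof}

The two parts match in the following cases.

\begin{corollary}
\begin{enumerate}
\item With unrestricted keys, the achievable triples $(r_1,r_2,R_3)$ are exactly those that occur in $\mathcal R$.
\item If $\D_Z^{(\ell)}(x)\le\D_Y^{(\ell)}(x)$ for all $\ell$ and $x$, then $\mathcal R$ is exactly the achievable set.
\item If the coefficient of $\rho_1\rho_2$ in every $v_x$ is nonnegative, then $\mathcal R$ is exactly the set achievable with $\lambda_1=\lambda_2=0$.
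\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In 1) and 2) the key inequalities impose no restriction. Item 3) is proved at the end of Appendix~\ref{app:ach}.
\end{IEEEproof}

\subsection{A Numerical Counterexample}\label{sec:example}

The converse in \cite[Theorem~2]{bsw} is Theorem~\ref{th:region}(b) without the terms $\lambda_\ell$. These terms cannot be dropped.

\begin{proposition}\label{prop:counter}
There is a channel satisfying (A1)--(A3) with an achievable tuple outside $\mathcal R$.
\end{proposition}
\begin{IEEEproof}
Let $\mathcal X_3$ be a singleton, $Y=(Y',Y'')$, and $Z=(Z',Z'')$. The bits $Y',Z'$ are generated from $X_1$ according to the first two columns below. The bits $Y'',Z''$ are generated independently from $X_2$ in the same way.
\[
\begin{array}{c|ccc}
&X_1=0&X_1=1&X_1\text{ a fair bit}\\\hline
\Pr[Y'=1]&0.1&0.5&0.3\\
\Pr[Z'=1]&0.5&1&0.75
\end{array}
\]
Conditions (A1)--(A3) hold, $v(\rho)=\rho_1^2+\rho_2^2$, $\D_Y^{(1)}=\log(5/3)$, and $\D_Z^{(1)}=\log2$. Since $\log2/\log(5/3)>1.35$, every tuple in $\mathcal R$ has $k_1\ge0.35\,r_1$.

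Now let User 1 replace each 1 that it is about to send by a private fair bit. This creates a new channel, again satisfying (A1)--(A3), in which the third column replaces the second. Every code for the new channel is a code for the old one, with the same error probabilities and divergence. For the new channel, $v(e_1)=1/4$ and
\begin{equation}
\D_Y^{(1)}=0.3\log3+0.7\log\tfrac79>0.153,\qquad
\D_Z^{(1)}=\tfrac34\log\tfrac32+\tfrac14\log\tfrac12<0.131.
\end{equation}
Apply Theorem~\ref{th:region}(a) to it with $\rho_t=e_1$ and $\beta_1=1$. No key is needed, and $\sqrt8\cdot0.153>0.43$. Hence $(0.43,0,0,0,0)$ is achievable on the old channel, although it violates $k_1\ge0.35\,r_1$.
\end{IEEEproof}

\begin{remark}
The error in \cite[Appendix~D]{bsw} is in step (b) of the lower bound on $\I(X_1^n,X_2^n;Z^n|X_3^n,C_1,C_2)$. That step needs the average divergence conditioned on $(C_1,C_2)$ to be at most $\delta_n$. It equals $\delta_n+\I(C_1,C_2;Z^n|W_3)$. The deterministic results of \cite{bloch,arumugam,cho} are not affected.
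\end{remark}

\section{Conclusion}\label{sec:conclusion}

The coding theorem of \cite{bsw} follows from the moment inequality \eqref{eq:moment} below and an elementary analysis of the decoder. The converse follows from the identity \eqref{eq:split}. The message-rate bounds hold for all encoders, while the key bounds can be beaten by thinning the codewords at random. We have not determined the exact key tradeoff under unrestricted local randomness.

\appendices

\section{Proof of Theorem~\ref{th:code}}\label{app:code}

In the first two subsections, probabilities and expectations include the random choice of $T^n$ and the codebooks, and $W_3$ is uniform on $\M_3'$ values. Averaged in this way, the slots are i.i.d.

\subsection{Error Probability Analysis}

Under $\Hyp=0$ we use the random coding theorem with a time-sharing sequence \cite[Chapters~3 and 4]{elgamal}: conditionally i.i.d.\ codebooks of rate below $\I(X_3;Y|T)$ have vanishing average error probability. Thus $\Pr[\widehat W_3\ne W_3]\to0$. (If $I_3=0$, there is only one codeword.)

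Under $\Hyp=1$, compute the scores \eqref{eq:score} with the true codeword $X_3^n$. An error requires one of three events:
\begin{itemize}
\item[(i)] $\widehat W_3\neq W_3$;
\item[(ii)] for some $\ell$, a message $w\ne W_\ell$ passes the test \eqref{eq:score};
\item[(iii)] for some $\ell$, the message $W_\ell$ fails it.
\end{itemize}
Only users with $\M_\ell\ge2$ matter here, and for them $A_\ell>0$.

\emph{Events (i) and (ii) may be evaluated under $\Hyp=0$.} Let $\Omega$ consist of $T^n$, the messages, the keys, and all codewords except the two selected covert ones. Both events are determined by $(\Omega,Y^n)$. Given $\Omega$, the law of $Y^n$ is $\prod_iP^{X_{3,i}}_{\alpha\rho_{T_i}}$ under $\Hyp=1$ and $\prod_iP_0^{X_{3,i}}$ under $\Hyp=0$. On the support of $P_0^x$ we have $P_a^x-P_0^x=O(|a|)$, and off it $P_a^x\le a_1a_2$ by (A1). Hence
\begin{equation}
\sum_y\sqrt{P_a^x(y)P_0^x(y)}=1-\frac12\sum_y\Big(\sqrt{P_a^x(y)}-\sqrt{P_0^x(y)}\Big)^2=1-O(|a|^2).
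\end{equation}
The corresponding sum for the two product laws is $\kappa=(1-O(\alpha^2))^n\to1$. By Cauchy--Schwarz, their total variation distance is at most $\sqrt{1-\kappa^2}$, which vanishes uniformly in $\Omega$.

So (i) has vanishing probability. Under $\Hyp=0$ every score has mean one. By Markov's inequality, (ii) thus has probability at most $\M_\ell e^{-(1-\xi/2)mA_\ell}+o(1)=o(1)$ for each user.

\emph{Event (iii).} The score of $W_\ell$ involves only the slots where the selected codeword has a 1. With probability $1-O(n\alpha^2)$, the other covert user sends 0 in all of them, so at a cost of $o(1)$ we may take that user to be silent. Then $\log\Lambda_\ell(W_\ell)$ is a sum of $n$ i.i.d.\ bounded terms, each nonzero with probability $O(\alpha)$. The sum has mean $mA_\ell$ and variance $O(m)$. By Chebyshev's inequality, the test fails with probability $O(1/m)$.

\subsection{Covertness Analysis}

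Let $\Hyp=1$, and write $\widehat Q$ and $Q^\circ$ for $\widehat Q_{W_3}$ and $Q^\circ_{W_3}$. For $J\subseteq\{1,2\}$, let $b_{J,i}$ be the conditional mean of $(X_{1,i},X_{2,i})$ given $T_i$ and the selected symbols $(U_{\ell,i})_{\ell\in J}$. Put
\[
Q_J\triangleq\prod_iQ^{X_{3,i}}_{b_{J,i}},\qquad N_J\triangleq\prod_{\ell\in J}N_\ell,\qquad F_J\triangleq\E\big[f_\theta^{X_{3,1}}(b_{J,1})\big].
\]
Thus $Q_J$ is the law of $Z^n$ given $T^n$, $X_3^n$, and the selected codewords of the users in $J$.

The law $\widehat Q$ is an average over $N_1N_2$ pairs of codewords. Group these pairs by the set $J$ of users whose index is the selected one. Group $J$ makes up a fraction at most $1/N_J$ of the pairs. Averaging any of its members over the unselected codewords gives $Q_J$. The conditional mean of $\widehat Q(Z^n)$, given everything except the unselected covert codewords, is therefore at most $\sum_JQ_J(Z^n)/N_J$. For $\theta\in(0,1]$ we obtain
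\begin{align}
1+\theta\,\E[\delta_{n,W_3}]
&\overset{(a)}\le\E\Bigg[\bigg(\frac{\widehat Q(Z^n)}{Q^\circ(Z^n)}\bigg)^{\theta}\Bigg]
\overset{(b)}\le\sum_{J}N_J^{-\theta}\,\E\Bigg[\bigg(\frac{Q_J(Z^n)}{Q^\circ(Z^n)}\bigg)^{\theta}\Bigg]
\overset{(c)}=\sum_{J\subseteq\{1,2\}}N_J^{-\theta}F_J^{\,n}.\label{eq:moment}
\end{align}
Here (a) is $1+\theta\log t\le t^\theta$. Step (b) uses Jensen's inequality for the conditional mean above, and then subadditivity of $t\mapsto t^\theta$. Step (c) holds because the slots are i.i.d.

\emph{The empty set.} Here $b_{\emptyset,i}=\alpha\rho_{T_i}$. By \eqref{eq:taylor} and $n\alpha^2=\omega_n^2\to0$,
\begin{equation}\label{eq:empty}
F_\emptyset^{\,n}=1+\frac{\theta(1+\theta)}2\,\omega_n^2\,(V+o(1)).
\end{equation}

\emph{The other sets.} Condition on $(T,X_3)$ in one slot, and look at the selected symbols of the users in $J$. If all are 0, then $b_J=O(\alpha)$ and $f_\theta(b_J)=1+O(\alpha^2)$. With probability $\alpha\beta_\ell\rho_{\ell,T}+O(\alpha^2)$, only that of User $\ell\in J$ is 1, and then $b_J=e_\ell+O(\alpha)$. Two ones have probability $O(\alpha^2)$. Since $f_\theta^x$ is continuous on $[0,1]^2$,
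\begin{equation}
F_J=1+\alpha\sum_{\ell\in J}\psi_\ell(\theta)+o(\alpha),\qquad
\psi_\ell(\theta)\triangleq\beta_\ell\,\E\big[\rho_{\ell,T}\big(f_\theta^{X_3}(e_\ell)-1\big)\big].
\end{equation}

If $B_\ell=0$, all codewords of User $\ell$ are zero, and $\widehat Q$ does not depend on $N_\ell$. We may then let $N_\ell\to\infty$ in \eqref{eq:moment}, which removes the sets containing $\ell$. For the other users, $\psi_\ell(0)=0$ and $\psi_\ell'(0)=B_\ell>0$. So we can fix $\theta\in(0,\xi/4]$ with $\psi_\ell(\theta)\le\theta(1+\xi/2)B_\ell$. By \eqref{eq:sizes} and \eqref{eq:omega}, each remaining nonempty $J$ satisfies
\begin{equation}
N_J^{-\theta}F_J^{\,n}\le\exp\Big(-\frac{\theta\xi}2\,m\sum_{\ell\in J}B_\ell+o(m)\Big)=o(1/n)=o(\omega_n^2).
\end{equation}
Together with \eqref{eq:moment} and \eqref{eq:empty}, this gives $\E[\delta_{n,W_3}]\le(1+\xi/2)\omega_n^2V/2$ for large $n$.

\subsection{Choosing the Code}

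For a realization of $T^n$ and the codebooks, call $w_3$ \emph{good} if $\delta_{n,w_3}<(1+\xi)\omega_n^2V/2$ and both error probabilities given $W_3=w_3$ are below $\epsilon$. By Markov's inequality, $W_3$ is good with probability at least
\[
1-\frac{1+\xi/2}{1+\xi}-o(1)\ge\frac\xi5.
\]
For large $n$, some realization thus has at least $\lceil\xi\M_3'/5\rceil\ge\M_3$ good messages. Keep $\M_3$ of them and leave the decoder unchanged. By continuity, the strict inequalities survive if the private probabilities are replaced by nearby rationals. These can be generated from a finite uniform $C_\ell$. This proves \eqref{eq:cov}.

For the last claim, apply what we have proved to the first $n-1$ slots, with the same $\omega_n$ and with $\xi/2$ in place of $\xi$. In the last slot, User 3 sends a fixed $x$, User 2 sends 0, and User 1 sends, under $\Hyp=1$, an independent private bit of mean $p$. This adds $\D(Q^x_{pe_1}\|Q_0^x)$ to every $\delta_{n,w_3}$. The added amount varies continuously from $0$ to $\D_Z^{(1)}(x)>0$. A suitable rational $p$ therefore brings $\delta_n$ arbitrarily close to $d_n$ while adding at most $d_n$.\hfill$\blacksquare$

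\section{Achievability Proof for Theorem~\ref{th:region}}\label{app:ach}

The inequalities \eqref{eq:region} do not change when all $\rho_t$ are scaled by a common factor. So a tuple in $\mathcal R$ has a parameter set with $V=2$, and in particular with
\begin{equation}\label{eq:normal}
r_\ell\le A_\ell,\qquad R_3\le I_3,\qquad k_\ell\ge B_\ell-A_\ell,\qquad 0<V\le2.
\end{equation}
Take $\omega_n=n^{-1/4}$, $d_n=(1+\xi)\omega_n^2$, $\M_3=\lfloor e^{(1-\xi)nR_3}\rfloor$, and
\[
\M_\ell=\big\lfloor e^{(1-\xi)mr_\ell}\big\rfloor,\qquad
\mathsf L_\ell=\big\lfloor e^{(1-\xi)m(A_\ell-r_\ell)}\big\rfloor,\qquad
\K_\ell=\big\lceil4e^{m(k_\ell+\xi A_\ell+\xi B_\ell)}\big\rceil.
\]
User $\ell$ appends to its message a private uniform index with $\mathsf L_\ell$ values. Since $\lfloor t\rfloor\ge t/2$ for $t\ge1$, condition \eqref{eq:sizes} holds for the message sizes $\M_\ell\mathsf L_\ell$. Theorem~\ref{th:code} gives codes with $\sqrt{n\delta_n}/m\to\sqrt{1+\xi}$. Their five normalized sizes converge to within $O(\xi)$ of the given tuple. Letting $\xi$ and $\epsilon$ tend to zero slowly enough with $n$ proves part (a).\hfill$\blacksquare$

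For item 3) of the corollary, replace $\rho_{\ell,t}$ by $\beta_\ell(r_\ell/A_\ell)\rho_{\ell,t}$, with $0/0=0$, and then set $\beta_\ell=1$. Under the hypothesis of that item, $V$ does not increase. The other inequalities in \eqref{eq:normal} persist, now with $A_\ell=r_\ell$. Local randomness is then used only for the bit in the last slot, so $\lambda_1=\lambda_2=0$. (If $V$ becomes zero, that bit is all the covert users send.) The reverse inclusion is part (b).

\section{Converse Proof for Theorem~\ref{th:region}}\label{app:conv}

Fix a sequence of codes achieving the tuple, and let $\Hyp=1$ unless stated otherwise. Put $a_i\triangleq(\Pr[X_{1,i}=1],\Pr[X_{2,i}=1])$ and $\sigma\triangleq\sqrt{n\delta_n}$.

\subsection{Splitting the Divergence}

Given $W_3$, the law of $Z_i$ is $Q_{a_i}^{X_{3,i}}$. Since $Q^\circ_{w_3}$ is a product law,
\begin{equation}\label{eq:split}
\delta_n=\sum_i\E\Big[\D\big(Q_{a_i}^{X_{3,i}}\big\|Q_0^{X_{3,i}}\big)\Big]+\Big(\sum_i\Ent(Z_i|W_3)-\Ent(Z^n|W_3)\Big).
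\end{equation}
Both terms are nonnegative, so each is at most $\delta_n$. The first will bound the messages and the second the keys.

As $\delta_n\to0$, the first term, (A3), and compactness force $\max_i|a_i|\to0$. Then \eqref{eq:taylor}, \eqref{eq:coercive}, and Cauchy--Schwarz give
\begin{equation}\label{eq:budget}
\sum_i\E[v_{X_{3,i}}(a_i)]\le(2+o(1))\,\delta_n,\qquad \sum_i|a_i|=O(\sigma).
\end{equation}
In particular, errors that are $o(|a_i|)$ uniformly in $i$ add up to $o(\sigma)$.

\subsection{Bounds on the Message and Key Sizes}

We treat User 1; User 2 is symmetric. Fano's inequality and memorylessness give
\[
(1-o(1))\log\M_1\le\I(W_1;Y^n|S_1,S_2,X_2^n,X_3^n)\le\sum_i\I(X_{1,i};Y_i|X_{2,i},X_{3,i}).
\]
(This is trivial if $\M_1=1$, and otherwise $h(P_{e,1})=o(1)\log\M_1$.) Given $X_{2,i}=0$ and $X_{3,i}=x$, the mutual information is at most the average divergence from $P_0^x$, which is $a_{1,i}\D_Y^{(1)}(x)$. The case $X_{2,i}=1$ contributes at most $a_{2,i}h(a_{1,i})=o(|a_i|)$. Hence
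\begin{equation}\label{eq:msg}
\log\M_1\le\sum_ia_{1,i}\,\E\big[\D_Y^{(1)}(X_{3,i})\big]+o(\sigma).
\end{equation}

For the key,
\begin{align}
\log(\M_1\K_1)+\I(C_1;Z^n|W_3)
&\overset{(a)}\ge\I(X_1^n;Z^n|W_3)\nonumber\\
&\overset{(b)}\ge\sum_i\I(X_{1,i};Z_i|W_3)-\delta_n\nonumber\\
&\overset{(c)}\ge\sum_ia_{1,i}\,\E\Big[\D\big(Q^{X_{3,i}}_{(1,a_{2,i})}\big\|Q^{X_{3,i}}_{a_i}\big)\Big]-\delta_n\nonumber\\
&\overset{(d)}=\sum_ia_{1,i}\,\E\big[\D_Z^{(1)}(X_{3,i})\big]+o(\sigma).\label{eq:key}
\end{align}
Step (a) holds because $X_1^n$ is a function of $(W_1,S_1,C_1)$. Step (b) uses the second term of \eqref{eq:split} and $\Ent(Z^n|X_1^n,W_3)\le\sum_i\Ent(Z_i|X_{1,i},W_3)$. Step (c) drops the nonnegative contribution of $X_{1,i}=0$. Step (d) uses continuity at $a_i=0$, which holds by (A2), and $\delta_n=o(\sigma)$.

Now form the parameter set with $T$ uniform on $\{1,\dots,n\}$, $X_3=X_{3,T}$, $\rho_i=a_i\sqrt{n/\delta_n}$, and $\beta_1=\beta_2=1$. By \eqref{eq:budget}--\eqref{eq:key}, and by Fano's inequality for User 3 under $\Hyp=0$,
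\begin{equation}\label{eq:single}
\begin{aligned}
\frac{\log\M_\ell}\sigma&\le A_\ell+o(1),&\qquad
\frac{\log\K_\ell+\I(C_\ell;Z^n|W_3)}\sigma&\ge B_\ell-A_\ell-o(1),\\
\frac{\log\M_3}n&\le I_3+o(1),& V&\le2+o(1).
\end{aligned}
\end{equation}

\subsection{Cardinality Bound and Limit}

The vector $(A_1,A_2,B_1,B_2,I_3,V)$ is the $P_T$-average of a continuous function of $(\rho_t,P_{X_3|T=t})$. For each $n$, this argument lies in a compact connected set. The Fenchel--Eggleston--Carath\'eodory theorem \cite[Appendix~A]{elgamal} says that every point in the convex hull of a compact connected subset of $\mathbb R^d$ is a convex combination of at most $d$ of its points. We may therefore take $|\mathcal T|=6$ for each $n$.

By \eqref{eq:coercive}, $P_T(t)|\rho_t|^2\le3/c$ for large $n$. Pass to a subsequence on which $P_{TX_3}$ converges, and on which $\rho_t$ converges for each phase of positive limiting probability. Every other phase has $P_T(t)|\rho_t|\le\sqrt{3P_T(t)/c}\to0$. Such a phase contributes nothing to $A_\ell$, $B_\ell$, or $I_3$ in the limit, and setting its $\rho_t$ to zero can only lower $V$. So \eqref{eq:single} yields one parameter set with
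\[
r_\ell\le A_\ell,\qquad R_3\le I_3,\qquad k_\ell+\lambda_\ell\ge B_\ell-A_\ell,\qquad V\le2.
\]
If $V>0$, changing both $\beta_\ell$ from $1$ to $\sqrt{V/2}$ puts these inequalities in the form \eqref{eq:region}. If $V=0$, then $A_\ell=B_\ell=0$ by \eqref{eq:coercive}, and we take $\beta_\ell=0$ and $\rho_t=(1,1)$ instead.\hfill$\blacksquare$

\section{Why the Hypotheses Were Tightened}\label{app:hyp}

This appendix is not used in the proofs above. Each example is based on the channel of Section~\ref{sec:example} and meets all hypotheses listed in \cite{bsw}.

\emph{Condition (A2).} Let the input $(1,1)$ produce a new symbol at the warden. A finite $\delta_n$ then forces $a_{1,i}a_{2,i}=0$, so \eqref{eq:split} and Pinsker's inequality give $\sum_i|a_i|^2\le2\delta_n$. By \eqref{eq:msg}, $r_1+r_2\le\sqrt2\log(5/3)$. Yet $\mathcal R$ contains a tuple with $r_1=r_2=\log(5/3)$.

\emph{Condition (A3).} If its second half fails, $V$ can vanish while $A_\ell>0$, and \eqref{eq:region} is undefined. For the first half, exchange the receiver's probabilities $0.1$ and $0.5$, and let the warden see only one bit, generated like $Z'$ from $X_1\oplus X_2$. Then $\mathcal R$ requires $r_1\le0.37\sqrt2$. Suppose both users complement their inputs under $\Hyp=1$. The warden's channel is unchanged and the exchange is undone. The direct part uses (A3) only through $Q^x_{e_\ell}\ne Q_0^x$, so it achieves $r_1=\sqrt2\log(5/3)>0.51\sqrt2$.

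\emph{Condition \eqref{eq:omega}.} In \cite{bsw} the growth requirement is only $\omega_n\sqrt n-\log n\to\infty$. Take the unmodified channel, $\omega_n\sqrt n=2\log n$, $\rho_t=(0.01,0)$, $\phi_1=\phi_2=1$, and $\xi_j\le1/2$. With $\gamma=0.03$, \cite[Theorem~1]{bsw} would give reliable codes with
\[
\M_1\ge2,\qquad \M_1\K_1\le n^\gamma,\qquad \sqrt{2n\delta_n}\le\gamma\log n.
\]
By \eqref{eq:split} and Pinsker's inequality, $\sum_ia_{1,i}^2\le2\delta_n$, so $X_1^n$ has mean weight at most $\gamma\log n$. Replace inputs of weight above $10\gamma\log n$ by $0^n$. This raises the error probability by at most $0.1$ and raises no $a_{1,i}$.

Fix a message and key of User 1, and let $\nu$ count the common ones of two independent copies of its input. Then $\E[\nu]\le\sum_i(n^\gamma a_{1,i})^2$. The one-slot likelihood ratio of $Y'$ has mean $1$ and second moment $25/9$ under silence. Expanding the square, as in Ingster's method \cite{ingster}, shows that the $\chi^2$-divergence of the law of $(Y')^n$ from its law under silence is
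\[
\E\big[(25/9)^\nu\big]-1\le(25/9)^{10\gamma\log n}\,\E[\nu]\le2n^{13\gamma}\delta_n\to0.
\]
All messages are thus asymptotically indistinguishable, even given the key. The original code therefore has $P_{e,1}\ge0.4-o(1)$, a contradiction.

\end{document}
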